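\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\bn}{\boldsymbol{\nabla}}

\title[Saito structures with the natural multiplication]
{Saito structures and Frobenius structures with the natural multiplication of a duality group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The orbit space of a duality group carries a natural Saito structure. For the Coxeter and Shephard groups, Konishi and Minabe showed that it has the same multiplication as the Frobenius structure of Saito and Dubrovin, and found when the two connections coincide. For every duality group we classify, up to equivalence of monodromy, all irreducible Saito structures which have this multiplication and are defined on a Zariski open subset. We also determine which classes contain a Frobenius structure. Such classes exist for $G(m,m,n)$ and $G_{29}$. For $G_{24}$, $G_{27}$, $G_{33}$ and $G_{34}$, every Frobenius metric is a multiple of the trace form.
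\end{abstract}
\maketitle

\section{Introduction}
The orbit space of a finite Coxeter group is a Frobenius manifold by the work of K.~Saito \cite{Sa}, and Dubrovin \cite{Du} extended this to the Shephard groups. Both families consist of duality groups, that is, irreducible well-generated complex reflection groups. The orbit space of any duality group has a \emph{natural} Saito structure without metric \cite{KaMS,AL17,KMS}.

Konishi and Minabe \cite{KM} compared the two constructions. For a Coxeter or Shephard group they proved that the multiplications agree. Partly by computer, they listed the groups for which the connections agree as well. They also showed that the natural structure has no compatible metric for the other Shephard groups.

Thus one multiplication can carry several connections. Arsie and Lorenzoni constructed a one-parameter family of polynomial ones whenever the mirrors form two orbits \cite{AL17,AL26}. In \cite{AL26} they also found a family for $G(m,m,n)$, whose members other than the natural one are singular along a hypersurface. These results lead to two questions. What are all the Saito structures with the natural multiplication, and which of them are Frobenius?

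We treat both questions for all duality groups. The structures need only be holomorphic on some Zariski open subset, with no growth condition along its complement. We compare them through the monodromy of their almost duals. The irreducible ones turn out to be exactly those which come from reflection representations of the braid group, and they are of four kinds (Theorem \ref{thm1}). The list contains the generic members of the families of \cite{AL26}, together with further families in ranks three and four.

Theorem \ref{thm2} gives all classes of irreducible Frobenius structures. It shows that the agreement of the natural multiplication with an irreducible Frobenius one extends, on a Zariski open subset, to $G(m,m,n)$ and $G_{29}$, and fails for the four remaining duality groups. Theorem \ref{thm3} replaces the list of \cite{KM} by a criterion valid for every duality group. No computer calculation is needed. We leave open the reducible structures for the discriminants of types $B_n$ and $F_4$, and we do not enumerate the members of an equivalence class.

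Several ideas are borrowed. The relation between Saito structures and Okubo systems is from \cite{KaMS}. Reading the branching of a solution from the braid action on its monodromy goes back to Dubrovin and Mazzocco \cite{DM}. The pencils of \S\ref{matrix} are those of \cite{BJL,Bo}, and varying their parameter is Katz's middle convolution \cite{DR}. In rank three the equations reduce to Painlev\'e VI, whose algebraic solutions were classified in \cite{DM,LT}.

Sections \ref{saito} and \ref{braid} fix the setting and collect known facts on braid groups. The results are stated in \S\ref{results}. In \S\ref{matrix} we express the monodromy by matrices, and \S\S\ref{proofA}--\ref{proofC} contain the proofs.

\section{Saito structures with the natural multiplication}\label{saito}
\subsection{Saito structures and almost duality}
A \emph{Saito structure} (SS) $(\nabla,\ast,E)$ consists of a flat torsion-free connection, a commutative associative multiplication with unit $e$, and a vector field. One requires that $(\nabla_X\ast)(Y,Z)$ be symmetric in $X,Y,Z$ and that
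$$\mathrm{Lie}_E(\ast)=\ast,\qquad \nabla e=0,\qquad \nabla(\nabla E)=0.$$
A \emph{Frobenius structure} of charge $D$ is a SS with a parallel metric $\eta$ such that $\eta(X\ast Y,Z)=\eta(X,Y\ast Z)$ and $\mathrm{Lie}_E\eta=(2-D)\eta$.

Where $E\ast$ is invertible, define $\star$ by $E\ast(X\star Y)=X\ast Y$. The \emph{dual connections}
\begin{equation}\label{dual}
\bn^r_XY=\nabla_XY+r\,X\star Y-\nabla_{X\star Y}E\qquad(r\in\C)
\end{equation}
are flat, and $\nabla_XY=\bn^r_XY-\bn^r_{X\ast Y}e$ \cite{KMS}. For a Frobenius structure, $\bn^{(1-D)/2}$ is the Levi--Civita connection of the metric $g$ given by $\eta(X,Y)=g(X,E\ast Y)$ \cite{Du}.

\subsection{The natural multiplication}
Let $G\subset GL(V)$ be a duality group of rank $n\ge2$, and let $t$ be a basic invariant of the highest degree $d_1$. Write $M=V/G=\C\times\Y$, where $t$ is the first coordinate and $\Y=\C^{n-1}$. Let $\D\subset M$ be the image of the mirrors.

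The natural SS of $G$ is polynomial on $M$ and has flat coordinates which are basic invariants. Its unit is $e=\partial/\partial t$, its Euler field $E$ is $1/d_1$ times the degree operator, and $\bn^{1/d_1}$ is induced by the trivial connection of $V$. The multiplication $\ast$ and the operator $(E\ast)-t$ do not depend on $t$, and $\det(E\ast)$ is the discriminant \cite{KaMS,KMS}. Hence the discriminant factors as $u_1\cdots u_n$, where the eigenvalues $u_i=t-z_i(y)$ of $E\ast$ are distinct for $y$ outside a hypersurface $K\subset\Y$. There they are canonical coordinates. With $\partial_i=\partial/\partial u_i$,
$$\partial_i\ast\partial_j=\delta_{ij}\partial_i,\qquad e=\sum\partial_i,\qquad E=\sum u_i\partial_i .$$

If $G$ has a reflection of order greater than two, then it is a Shephard group and has the same discriminant as a Coxeter group $W$ \cite{OS}. Otherwise we put $W=G$. In both cases we identify $(M,\ast,E)$ with the corresponding data for $W$. For $n\ge3$, the group $W$ is one of
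\begin{gather*}
A_n\ (n\ge4),\quad B_n,\quad E_6,E_7,E_8,\quad F_4,\quad H_3,H_4,\\
G(m,m,n)\ (m\ge2),\quad G_{24},G_{27},G_{29},G_{33},G_{34}.
\end{gather*}
Here $D_n$ and $A_3=D_3$ are counted as $G(2,2,n)$. The hypersurface $\D$ is irreducible unless $W=B_n$ or $F_4$.

\subsection{Admissible structures}
\begin{definition}
A Saito or Frobenius structure is \emph{admissible} if it is holomorphic on a nonempty Zariski open subset of $M$ and has the natural multiplication and Euler field.
\end{definition}

Since $e$ preserves $\nabla$ and $\eta$, their coefficients are independent of $t$. So we may take the domain to be $\C\times\Y'$, with $\Y'\subset\Y\setminus K$ Zariski open.

By \cite{Lo,AL17}, the connections which make $(\nabla,\ast,E)$ a SS are given by $\nabla e=0$ and $\nabla_{\partial_i}\partial_j=\Gamma_{ij}\partial_i+\Gamma_{ji}\partial_j$ $(i\ne j)$, where, for distinct $i,j,k$,
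\begin{equation}\label{darboux}
\partial_k\Gamma_{ij}=\Gamma_{ij}\Gamma_{jk}+\Gamma_{ik}\Gamma_{kj}-\Gamma_{ij}\Gamma_{ik},\quad
e\Gamma_{ij}=0,\quad E\Gamma_{ij}=-\Gamma_{ij}.
\end{equation}
A $\ast$-invariant metric has the form $\sum\eta_i\,du_i^2$. It is parallel if and only if
\begin{equation}\label{metric}
e\eta_i=0,\qquad \partial_j\eta_i=2\Gamma_{ij}\eta_i,\qquad \eta_i\Gamma_{ij}=\eta_j\Gamma_{ji}\qquad(i\ne j).
\end{equation}

\begin{example}
The \emph{$\epsilon$-system} $\Gamma_{ij}=\epsilon_j/(u_i-u_j)$ \cite{Lo} is admissible if the constant $\epsilon_j$ depends only on the component of $\D$ containing $\{u_j=0\}$. For $n=2$ every solution of \eqref{darboux} is an $\epsilon$-system. For $\epsilon=0$ the \emph{trace form} $\sum du_i^2$ is a compatible metric.
\end{example}

Write $\nabla_{\partial_j}E=\sum_iN_{ji}\partial_i$, so that
\begin{equation}\label{N}
N_{ji}=(u_i-u_j)\Gamma_{ij}\quad(i\ne j),\qquad N_{ii}=1+\sum_{j\ne i}(u_j-u_i)\Gamma_{ij}.
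\end{equation}
The connection $\bn^r$ is logarithmic along $u_i=0$, with a residue of rank at most one and trace $r-N_{ii}$. By flatness, $N_{ii}$ is a constant depending only on the component of $\D$. On a line $\C\times\{y_0\}$, the $\bn^r$-flat forms $\sum\omega_i\,du_i$ satisfy the Okubo system
\begin{equation}\label{okubo}
\mathrm{diag}(u_1,\dots,u_n)\,\frac{d\omega}{dt}=(r-N)\,\omega .
\end{equation}
Fix a general $y_0$. Let $F$ be the fundamental group of $(\C\times\{y_0\})\setminus\D$, based at a large positive $t$, and let $\Mon_r$ be the monodromy representation of \eqref{okubo}. We say \emph{generic} for ``outside a countable set''.

\begin{definition}
An admissible SS is \emph{irreducible} if $\Mon_r$ is irreducible for generic $r$. Two admissible SS are \emph{equivalent} if there is $\nu\in\C$ with $\Mon_r\cong\Mon'_{r+\nu}$ for generic $r$. An irreducible admissible SS \emph{belongs to} a representation $\rho$ of $F$ if, for some $r$, $\rho$ is the only nontrivial composition factor of $\Mon_r$.
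\end{definition}

Equivalence thus means that, after a shift of $r$, the systems \eqref{okubo} are related by rational gauge (Schlesinger) transformations.

\section{The braid group and its reflection representations}\label{braid}
\subsection{Braid monodromy}
Let $B=\pi_1(M\setminus\D)$. A \emph{distinguished basis} of $F$ consists of simple loops $x_1,\dots,x_n$ around the punctures, with disjoint tails, whose product is the large circle. There are surjections $F\to B\to W$. The kernel of the second is normally generated by the $x_i^2$. The mapping class group $\Br_n$ of the punctured disc acts on $F$ and is transitive on distinguished bases. Let $\Pi\subset\Br_n$ be the image of $\pi_1(\Y\setminus K)$.

An \emph{arc} $b$ is an isotopy class of simple paths joining two punctures. A distinguished basis is \emph{adapted} to $b$ if the half twist $\sigma_b$ acts by
$$(x_1,x_2,x_3,\dots,x_n)\mapsto(x_1x_2x_1^{-1},x_1,x_3,\dots,x_n).$$
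The images of $x_1,x_2$ then generate a parabolic subgroup $W_b\subset W$ of rank two. We denote its order by $2o(b)$, and call its conjugacy class the \emph{class} of $b$. We use the following results of Bessis \cite[\S\S5--8]{Be} and Ripoll \cite{Ri}.
\begin{enumerate}
\item[(B1)] The images in $W$ of the distinguished bases are all the factorizations of a Coxeter element $c$ into $n$ reflections. Their number is $n!h^n/|W|$, where $h$ is the order of $c$. The group $\Pi$ is the stabilizer of the map $F\to W$. It is generated by the elements $\sigma_b^{o(b)}$, and $B$ is the quotient of $F$ by the relations $\sigma_b^{o(b)}(x)=x$.
\item[(B2)] Two arcs lie in one $\Pi$-orbit if and only if they have the same class. Every parabolic subgroup is conjugate to one having a Coxeter element which is an initial product of a factorization in (B1).
\end{enumerate}
Any two members of a distinguished basis determine an arc. Any three determine a \emph{triangle}, in which the half twist along one side, or its inverse, carries the second side to the third. The classes of parabolic subgroups are tabulated in \cite[\S6.4, Appendix C]{OT}.

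\subsection{Reflection representations}\label{reps}
A \emph{reflection representation} of $B$ is an irreducible finite-dimensional representation in which each $x_i$ acts as $1-v_i\alpha_i$, with a nonzero vector $v_i$ and a nonzero linear form $\alpha_i$. Transvections are allowed. Put
$$a_{ij}=\alpha_i(v_j),\qquad \xi_i=\det(1-v_i\alpha_i)=1-a_{ii}.$$
The representation and the matrix $(a_{ij})$, taken up to diagonal conjugation, determine each other.

Direct calculation gives the following rules for two such operators. They commute if and only if $a_{ij}=a_{ji}=0$ or $v_i\alpha_i$ and $v_j\alpha_j$ are proportional. In the latter case we call them \emph{parallel}. If they do not commute, the braid relations of lengths three and four imply, respectively,
\begin{equation}\label{edge}
a_{ij}a_{ji}=-\xi_i=-\xi_j,\qquad\qquad a_{ij}a_{ji}=-\xi_i-\xi_j .
\end{equation}

In a Coxeter group, the simple reflections in any order factor a Coxeter element. We number them along the diagram as $s_0,\dots,s_{n-1}$ in $B_n$ and as $s_{-1},\dots,s_2$ in $F_4$, with $s_0s_1$ of order four. The same letters denote the corresponding generators of $B$. Imposing \eqref{edge} on the edges of the diagram, and $a_{ij}=0$ on the other pairs, gives the reflection representations of the \emph{Hecke algebra}. For the diagram $A_{k-1}$ we call them the \emph{Burau representations} of $\Br_k$, with parameter $\xi$.

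For $W=G(m,m,n)$, the group $B$ has generators $\tau_k$ $(k\in\mathbb{Z}/m)$ and $s_3,\dots,s_n$. The relations say that $\tau_{k+1}\tau_k$ is independent of $k$, and that each sequence $\tau_k,s_3,\dots,s_n$ satisfies the braid relations of type $A_{n-1}$. The sequences $(\tau_{k+1},\tau_k,s_3,\dots,s_n)$ come from distinguished bases \cite{BC,CP}.

From these presentations we obtain the following quotients of $B$.
\begin{equation}\label{quot}
\begin{array}{lll}
W&\text{added relation}&\text{quotient}\\ \hline
G(m,m,n)&\tau_0=\tau_1&\Br_n\\
G(m,m,3),\ 3\mid m&\tau_k=s_3\ \ (k=0,1\text{ or }2)&\Br_3\\
G(m,m,4),\ 2\mid m&\tau_k=s_4\ \ (k=0\text{ or }1)&\Br_4\\
G(m,m,4)&\tau_0=\tau_1=s_4&\Br_3\\
B_3&s_0=s_2^2&\Br_3
\end{array}
\end{equation}

\section{Classification of the admissible structures}\label{results}
\begin{theorem}\label{thm1}
Let $G$ be a duality group of rank $n\ge3$.
\begin{enumerate}
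\item Every irreducible admissible SS belongs to a reflection representation of $B$ of one of the following kinds:
\begin{enumerate}
\item a representation of dimension one;
\item an $n$-dimensional representation of the finite group $W$;
\item for $W=B_n$ or $F_4$, a reflection representation of the Hecke algebra;
\item for $W=G(m,m,n)$ or $B_3$, a Burau representation of one of the quotients \eqref{quot}.
\end{enumerate}
\item For every reflection representation of $B$ there is an irreducible admissible SS belonging to it, with a rational connection. It is unique up to equivalence.
\item If $W\ne B_n,F_4$, every reducible admissible SS is an $\epsilon$-system.
\end{enumerate}
\end{theorem}

Parts (1) and (3) are proved in \S\ref{proofA}, and part (2) in \S\ref{proofB}. The classes of kind (a) are represented by $\epsilon$-systems. For example, if $W=A_n$ $(n\ge4)$ or $E_n$, the only representation of kind (b) is the standard one, by \eqref{edge}. Then every admissible SS is equivalent to the natural SS of $W$ or to an $\epsilon$-system.

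For an irreducible admissible Frobenius structure, consider the nontrivial composition factor of $\Mon_{(1-D)/2}$. We call its image the \emph{type} of the structure.

\begin{theorem}\label{thm2}
Let $G$ be a duality group of rank $n\ge3$. The equivalence classes of irreducible admissible Frobenius structures are as follows, and each contains a structure with a rational metric.
$$
\begin{array}{lcl}
W&\text{classes}&\text{types}\\ \hline
A_n\ (n\ge4),\ B_n,\ E_6,E_7,E_8,\ F_4&1&W\\
H_3,\ H_4&2&W\text{ twice}\\
G(m,m,3),\ 3\mid m&8&A_3,\ A_2\text{ four times each}\\
G(m,m,4),\ 2\mid m&4&D_4,\text{ and }A_3\text{ three times}\\
\text{any other }G(m,m,n)&2&D_n,\ A_{n-1}\\
G_{29}&1&A_4\\
G_{24},\ G_{27},\ G_{33},\ G_{34}&0&
\end{array}
$$
If $W\ne B_n,F_4$, the metric of a reducible admissible Frobenius structure is a constant multiple of the trace form.
\end{theorem}

\begin{corollary}
For a duality group of rank $n\ge3$, the natural multiplication and Euler field carry a Frobenius metric other than a multiple of the trace form, on some Zariski open subset, if and only if the group is not $G_{24}$, $G_{27}$, $G_{33}$ or $G_{34}$.
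\end{corollary}

\begin{remark}
For $G(m,m,n)$ with $m\ge3$ and for $G_{29}$, no such metric is holomorphic and nondegenerate at the origin. Indeed, the algebra $T_0M$ is graded with degrees $d_1-d_\alpha$, where the $d_\alpha$ are the degrees of $G$. If it is a Frobenius algebra, its Hilbert function is symmetric. This symmetry of the degrees characterizes the Coxeter and Shephard groups \cite[Theorem 6.121]{OT}.

Some entries of the table come from known examples. The second class for $H_3$ is the great icosahedron solution of \cite{DM}. For the type $A_{n-1}$, compare \cite{ALMM} and the Laurent family of \cite{AL26}.
\end{remark}

Finally we return to the natural SS itself. For a mirror $H$ of $G$, let $m_H$ be the order of its pointwise stabilizer.

\begin{theorem}\label{thm3}
For a duality group $G$ of rank $n\ge2$, the following are equivalent.
\begin{enumerate}
\item The natural SS has a compatible metric on some nonempty open set.
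\item The natural SS is equivalent to an admissible Frobenius structure.
\item $G$ is a Coxeter or Shephard group, and $m_H$ is independent of $H$.
\end{enumerate}
\end{theorem}

The non-real groups in (3) are $G_4,G_5,G_8,G_{16},G_{20},G_{25},G_{32}$. Together with the cyclic groups, these form the list of \cite[Theorem 5.4]{KM}. Theorems \ref{thm2} and \ref{thm3} are proved in \S\ref{proofC}.

\section{The matrix representation of the monodromy}\label{matrix}
\subsection{Pencils}
A \emph{pencil} is a matrix $A(q)=(a_{ij})=A_+-qA_-$, $q\in\C^\times$, with $A_+$ upper unitriangular and $A_-$ lower triangular and invertible. Let $v_i$ be the standard basis of $\C^n$, and let $\alpha_i$ be the $i$-th row of $A(q)$. Given a distinguished basis, define a representation $\rho_q$ of $F$ by
$$\rho_q(x_i)=S_i=1-v_i\alpha_i .$$
The Killing--Coxeter identity reads
\begin{equation}\label{killing}
S_1\cdots S_n=qC,\qquad C=A_+^{-1}A_-,\qquad A(q)=A_+(1-qC).
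\end{equation}
We use the theorem of Balser, Jurkat and Lutz \cite{BJL} in the following form (see \cite[\S3]{Bo}). \emph{For the system \eqref{okubo} there is a pencil such that $\Mon_r\cong\rho_q$, $q=\exp(2\pi\sqrt{-1}\,r)$, for generic $r$.} Since traces are continuous, $\Mon_r$ and $\rho_q$ have the same composition factors for every $r$.

Draw an arrow $j\to i$ when $i\ne j$ and $a_{ij}\ne0$. This graph is independent of $q$. The representation $\rho_q$ has a filtration whose graded pieces correspond to the strongly connected components, and $x_i$ acts trivially on the pieces not containing $i$.

Suppose that the graph is strongly connected. Then every row and every column of $A(q)$ has a nonzero off-diagonal entry. The group $F$ acts trivially on $\ker A(q)$. An invariant subspace not contained in this kernel contains some $v_i$, and hence all of them. So the quotient representation
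$$\bar\rho_q\quad\text{on}\quad\C^n/\ker A(q)$$
is irreducible, and each $x_i-1$ has rank one in it.

Consequently an admissible SS is irreducible exactly when its graph is strongly connected, and then it belongs to the $\bar\rho_q$ and to nothing else. A single $\bar\rho_{q_0}$ determines $A(q_0)$ up to diagonal conjugation, and therefore determines $A_+$ and $q_0A_-$. This proves the uniqueness in Theorem \ref{thm1} (2).

\subsection{The action of braids}
For the rest of this section, $n\ge3$ and we fix an irreducible admissible SS.

\begin{lemma}\label{T}
Let $\gamma\in\Br_n$. If $\rho_q\circ\gamma\cong\rho_q$ for one $q$, there is $T_\gamma\in GL_n(\C)$, unique up to a scalar, such that $\rho_q\circ\gamma=T_\gamma\rho_qT_\gamma^{-1}$ for all $q$. These $\gamma$ form a group $\Pi'$ containing $\Pi$.
\end{lemma}
\begin{proof}
Under the move $(S_i,S_j)\mapsto(S_iS_jS_i^{-1},S_i)$, $j=i+1$, we may take
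$$v_i'=v_j-a_{ij}v_i,\quad \alpha_i'=\alpha_j+\xi_i^{-1}a_{ji}\alpha_i,\quad v_j'=v_i,\quad\alpha_j'=\alpha_i .$$
The coefficients $a_{ij}$ and $\xi_i^{-1}a_{ji}$ are independent of $q$. Moreover $a'_{ij}=\xi_i^{-1}a_{ji}$ and $a'_{ji}=\xi_ia_{ij}$, so the new matrix is again a pencil. By iteration, $\rho_q\circ\gamma$ is given by a pencil $A'(q)$ in a basis independent of $q$. If $A'(q)$ and $A(q)$ are diagonally conjugate for one $q$, then so are their triangular parts. This gives $T_\gamma$, which is unique up to a scalar by Schur's lemma. Finally, $\Mon_r$ extends to
$$\pi_1\big((\C\times\Y')\setminus\D\big)=F\rtimes\pi_1(\Y'),$$
and $\pi_1(\Y')$ maps onto $\Pi$.
\end{proof}

Let $b$ be an arc, with an adapted basis. We use the following terms.
\begin{itemize}
\item The \emph{width} $w(b)$ is the least $w\ge1$ with $\sigma_b^w\in\Pi'$. It divides $o(b)$.
\item The arc is \emph{singular} if the operator $T$ attached to $\sigma_b^{w(b)}$ is not scalar.
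\item The arc is \emph{commuting} if $S_1S_2=S_2S_1$, that is, $a_{12}=a_{21}=0$.
\item The arc \emph{collapses at $q_0$} if $x_1,x_2$ are parallel in $\bar\rho_{q_0}$ and $\bar\rho_{q_0}\circ\sigma_b^{w(b)}=\bar\rho_{q_0}$.
\end{itemize}
All four notions depend only on the $\Pi'$-orbit of $b$. An arc of width one is singular, because $S_1\ne S_2$. An arc of width two is singular exactly when it is not commuting. A commuting arc has width at most two.

\begin{lemma}\label{singular}
Let $b$ be a singular arc.
\begin{enumerate}
\item If its ends lie on the same component of $\D$, then $w(b)=1$.
\item Suppose that, in some adapted basis, the graph of noncommuting pairs among $S_3,\dots,S_n$ is connected. Then $b$ collapses at some $q_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $q$ generic. Then $\C^n=P\oplus P'$, where $P=\langle v_1,v_2\rangle$ and $P'=\ker\alpha_1\cap\ker\alpha_2$. The operator $T$ preserves $P$ and $P'$, and it commutes with $S_1S_2,S_3,\dots,S_n$. In particular
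\begin{equation}\label{eigen}
Tv_k=c_kv_k,\qquad \alpha_kT=c_k\alpha_k\qquad(k\ge3)
\end{equation}
for some scalars $c_k$. If $T|_P$ were scalar, $T$ would commute with every $S_i$. So $T|_P$ is not scalar. A generalized eigenspace of $T$ contained in $P'$ would be invariant under $F$. So every eigenvalue of $T$ is an eigenvalue of $T|_P$.

(1) We have $\xi_1=\xi_2$. The commuting case follows from the remarks before the lemma.

Suppose $a_{12}a_{21}\ne0$. The half twist preserves $a_{11}$, $a_{22}$ and $a_{12}a_{21}$, so on $P$ it is realized by conjugation by some operator. This operator and $T|_P$ both commute with the nonscalar $S_1S_2|_P$. Hence the operator equals $\varphi(T|_P)$ for a polynomial $\varphi$. Then $\varphi(T)$ is invertible and realizes $\sigma_b$ on $\C^n$, so $w(b)=1$.

Suppose $a_{21}=0\ne a_{12}$. Then $S_1S_2|_P$ is a Jordan block with eigenvector $v_1$, and so is $T|_P$. Thus $T$ has a single eigenvalue $\kappa$, and $v_1\in\mathrm{im}(T-\kappa)$. By \eqref{eigen}, $\alpha_k(v_1)=0$ for $k\ge3$. So $\C v_1$ is invariant, a contradiction. The case $a_{12}=0\ne a_{21}$ is the same with $v_2$.

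(2) By connectedness all $c_k$ are equal, and we normalize them to $1$. Then $T$ is the identity on $P'\cong\C^n/P$, and $T|_P$ has the eigenvalue $1$. Hence $T=1+p\,\zeta A(q)$, where the nonzero column $p$ and the nonzero row $\zeta$ are supported on the first two indices. Since $T$ commutes with $C$, both $p$ and $\zeta A(q)$ are eigenvectors of $C$, with a common eigenvalue $q_0^{-1}$. By \eqref{killing},
\begin{equation}\label{null}
A(q_0)p=0,\qquad \zeta A(q_0)=0 .
\end{equation}
So $x_1,x_2$ are parallel in $\bar\rho_{q_0}$, and $T$ induces the identity on $\C^n/\ker A(q_0)$.
\end{proof}

\begin{lemma}\label{common}
The first two columns of $A(q)$ are proportional for at most one $q$. If two sides of a triangle collapse, they collapse at the same value.
\end{lemma}
\begin{proof}
Some row $k\ge3$ has $(a_{k1},a_{k2})\ne0$. It determines the vector $p$ in \eqref{null} up to a scalar, independently of $q_0$. Two values of $q_0$ would then give $A_+p=0$.

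For the second claim, choose a basis in which the two sides are $(x_1,x_2)$ and $(x_2,x_3)$. Then $A(q_0)p=0$ and $\zeta A(q_1)=0$, with $p$ supported on $\{1,2\}$ and $\zeta$ on $\{2,3\}$. No row or column of the pencil vanishes, so $\zeta A_+p=\zeta_2p_2\ne0$. On the other hand, $\zeta A_+p=q_0\,\zeta A_-p=q_1\,\zeta A_-p$.
\end{proof}

\section{Proof of Theorem \ref{thm1} (1) and (3)}\label{proofA}
\subsection{The singular arcs}
\begin{proposition}\label{tri}
For an irreducible admissible SS of rank $n\ge3$, one of the following holds.
\begin{enumerate}
\item[(I)] No arc is singular.
\item[(II)] Some $\bar\rho_{q_0}$ has dimension one.
\item[(III)] $W=G(m,m,n)$ or $B_3$, singular arcs exist and all collapse at one value $q_0$, and $\dim\bar\rho_{q_0}>1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that every arc has width one. Then $\Pi'=\Br_n$ is transitive on arcs. By irreducibility no arc is commuting. By Lemma \ref{singular} all arcs collapse at one value, and (II) holds.

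Now assume that a singular arc exists. If $W\ne B_n,F_4$, then ``singular'' means ``of width one'', by Lemma \ref{singular} (1). We use the following rule repeatedly: if one side of a triangle has width one, the other two lie in the same $\Pi'$-orbit.

\emph{Case 1: $W=A_n,E_n,H_3,H_4,G_{29},G_{33},G_{34}$.} The class of an arc is determined by $o(b)$. The values are $2$ and $3$, together with $5$ for $H_3,H_4$ and $4$ for $G_{29}$. By (B2), parabolic subgroups of types $A_1\times A_2$, $A_3$, $B_3$ and $H_3$ give triangles with values
$$(2,2,3),\qquad(2,3,3),\qquad(2,3,4),\qquad(2,3,5).$$
For $H_3$ the three values are pairwise coprime, so if one class has width one then all do. The other groups contain the first two triangles. Hence the class $2$ has width one if and only if the class $3$ does. The last two triangles show that this is also equivalent to the class $4$ or $5$ having width one. So all widths are one.

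\emph{Case 2: $W=G_{24},G_{27}$.} The classes have $o(b)=3,4$ and $o(b)=3,3,4,5$ respectively. The centre $Z$ of $\Br_3$ acts on $F$ by inner automorphisms, so $\Pi Z\subset\Pi'$. By (B1), $\Br_3/\Pi Z$ is the set of factorizations of $c$ modulo conjugation by $c$. It has $49/7=7$ and $75/5=15$ elements respectively. The cycles of a half twist on this set correspond to the classes of arcs, and their lengths divide $o(b)$. Since $3+4=7$ and $3+3+4+5=15$, the lengths equal $o(b)$.

Both actions are primitive. This is clear in degree $7$. In degree $15$, a power of the half twist is a $5$-cycle. This excludes blocks of size $3$, and its support would be one of three blocks of size $5$. But a permutation of cycle type $(3,3,4)$ can neither preserve nor exchange the other two blocks. So $\Pi Z$ is a maximal subgroup. It contains no half twist while $\Pi'$ does, and therefore $\Pi'=\Br_3$.

\emph{Case 3: $W=G(m,m,n)$.} The classes are those of $(\tau_1,\tau_0)$, $(\tau_k,s_3)$ and $(\tau_k,s_n)$. Conjugating by diagonal matrices, we see that the class of $(\tau_k,s_n)$ depends only on $k$ modulo $\gcd(m,3)$ if $n=3$, and modulo $\gcd(m,2)$ if $n=4$. It is independent of $k$ if $n\ge5$. Hence any two classes among $(\tau_1,\tau_0)$ and the $(\tau_k,s_n)$ are sides of some triangle $(\tau_{k+1},\tau_k,s_n)$. For $n=3$, Lemmas \ref{singular} (2) and \ref{common} now give (II) or (III).

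For $n\ge4$, the arcs $(\tau_k,s_3)$ and $(s_j,s_{j+1})$ form a single class. If it has width one, the triangles $(\tau_k,s_3,s_4)$ and $(\tau_1,\tau_0,s_3)$ show that all widths are one. Otherwise it has width three, so it is neither singular nor commuting. Then Lemma \ref{singular} (2) applies to the factorizations
$$(\tau_1,\tau_0,s_3,\dots,s_n),\qquad(s_n,\tau_k,\tau_{k-1},s_3,\dots,s_{n-1})$$
of Coxeter elements. So every singular arc collapses, and Lemma \ref{common} gives (II) or (III).

\emph{Case 4: $W=B_3$.} The three classes are the sides of one triangle. Lemmas \ref{singular} (2) and \ref{common} give (II) or (III).

\emph{Case 5: $W=B_n$ $(n\ge4)$ or $F_4$.} Call an arc \emph{mixed} if its ends lie on different components of $\D$. There are two mixed classes, $\mathsf b_2$ and $\mathsf b_4$, with $o=2$ and $o=4$.

Suppose that $\mathsf b_2$ is not commuting, so that it is singular. For $F_4$, both halves of $(s_0,s_2,s_{-1},s_1)$ lie in $\mathsf b_2$, so $\mathsf b_2$ collapses. Its arcs connect all four simple generators, and (II) holds.

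For $B_n$ we first show that $(s_1,s_2)$ is not commuting. Otherwise it has width one, and the triangle $(s_1,s_2,s_3)$ shows that every unmixed arc is commuting. Number a distinguished basis like the simple reflections. Irreducibility forces $a_{20}a_{01}\ne0$. Then $\alpha_2(S_0v_1)=-a_{20}a_{01}\ne0$, so the unmixed pair $(S_0S_1S_0^{-1},S_2)$ does not commute, a contradiction. Now Lemma \ref{singular} (2), applied to $(s_0,s_{n-1},s_1,\dots,s_{n-2})$, shows that $\mathsf b_2$ collapses at some $q_0$. Thus $s_0,s_2,\dots,s_{n-1}$ are parallel in $\bar\rho_{q_0}$. So is $s_1$, because $(s_1,s_2)$ and $(s_2,s_3)$ have the same class. Hence (II) holds.

Suppose instead that $\mathsf b_2$ is commuting. By irreducibility $\mathsf b_4$ is not. Each unmixed class is a side of a triangle whose other sides are $\mathsf b_2$ and $\mathsf b_4$, coming from a parabolic subgroup $B_3$ or $B_2\times A_1$. So no unmixed arc has width one, and none is singular. There is also a triangle with two sides in $\mathsf b_2$ and one unmixed side. So $\mathsf b_2$ has width two and is not singular.

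Therefore $\mathsf b_4$ is singular. In a basis over the simple reflections which begins with $s_0,s_1$, the graph of the pencil is contained in the Coxeter diagram. By strong connectedness, $a_{01}a_{12}\ne0$, while $a_{02}=0$. Let $p$ be the projection of $v_2$ to $P=\langle v_0,v_1\rangle$ along $P'$, so that $\alpha_0(p)=0\ne\alpha_1(p)$. By \eqref{eigen}, $p$ is an eigenvector of the nonscalar $T|_P$, and hence of $(S_0S_1)^{-1}$. As $S_0p=p$, it is an eigenvector of $S_1$, and so a multiple of $v_1$. This contradicts $\alpha_0(v_1)\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} (1)}
In case (I), every $\rho_q$ factors through $B$ by (B1). For $W=B_n$ or $F_4$, the rules \eqref{edge} give kind (c). For the other groups all $\xi_i$ are equal, and we choose $q$ with $\xi_i=-1$. Then $\rho_q$ factors through $W$, so it is semisimple. It has no trivial quotient, since the $v_i$ span $\C^n$. Hence $\rho_q=\bar\rho_q$, which is of kind (b).

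In case (II), $\bar\rho_{q_0}(x_i)=\xi_i$ depends only on the component of $\D$. This is kind (a).

In case (III), $\rho=\bar\rho_{q_0}$ is unchanged by every $\sigma_b^{o(b)}$, so it factors through $B$. Let $W=G(m,m,n)$. A singular arc has width one, so its two generators have the same image under $\rho$. If $n\ge5$, the class of $(\tau_k,s_n)$ is not singular. For otherwise the triangle $(\tau_k,s_3,s_n)$ would give $(\tau_k,s_3)$ width one, and we would be in case (II). Hence $\rho$ satisfies $\tau_0=\tau_1$, or $\tau_k=s_n$ with $n\le4$. When the class of $(\tau_k,s_n)$ is independent of $k$, the second relation implies the first. So $\rho$ factors through $\Br_n$ by one of the first three rows of \eqref{quot}.

Since $\dim\rho>1$, adjacent generators of $\Br_n$ do not commute in $\rho$, and they satisfy \eqref{edge}. If no two generators are parallel, $\rho$ is a Burau representation. Parallel generators have the same neighbours in the diagram. So they are the first and third generators of $\Br_4$, and they are equal by \eqref{edge}. This gives the fourth row.

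Let $W=B_3$. Two of $s_0,s_1,s_2$ are parallel in $\rho$. If they were adjacent, all three would commute. So $\dim\rho=2$ and $\rho(s_0)=1-\kappa v_2\alpha_2$. With $\xi=\xi_1=\xi_2$, the second equation of \eqref{edge} reads $-\kappa\xi=-1+\kappa(1-\xi)-\xi$. Thus $\kappa=1+\xi$, that is, $\rho(s_0)=\rho(s_2)^2$. This gives the last row. \qed

\subsection{Proof of Theorem \ref{thm1} (3)}
The image of $\Pi$ in the symmetric group $\mathfrak S_n$ is transitive and is generated by transpositions. So it is $\mathfrak S_n$. For generic $r$, each $x_i$ acts nontrivially on exactly one composition factor of $\Mon_r$. The resulting partition of the punctures is $\Pi$-invariant, so in the reducible case it consists of single points. The composition factors are then $n$ distinct characters, permuted transitively. Hence all of them occur in the socle, and $\Mon_r$ is their direct sum.

The group $\pi_1(\Y')$ acts on the same space through loops with $t$ constant and large. It permutes the $n$ lines transitively. So this representation is induced from a character of a subgroup of finite index, and it is semisimple. By \eqref{dual}, $\bn^r-\nabla=O(1/t)$. Letting $t\to\infty$, we see that the representation has the same character as the monodromy of $\nabla$ on $T^*M$. Since $\nabla e=0$, it contains the trivial representation. By Frobenius reciprocity it is the permutation representation of $\mathfrak S_n$.

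It follows that $\nabla$ has irreducible monodromy on $TM/\C e$. The flat endomorphism $\nabla E$ fixes $e$, and it acts on this quotient by a scalar $\kappa$. Thus $N_{ji}=\kappa\delta_{ij}+\epsilon_j$, where the $\epsilon_j=N_{jj}-\kappa$ are equal constants. By \eqref{N}, $\Gamma_{ij}=\epsilon_j/(u_i-u_j)$. \qed

\section{Proof of Theorem \ref{thm1} (2)}\label{proofB}
Let $\rho$ be a reflection representation of $B$. We construct a solution of the Schlesinger equations, and pass from it to \eqref{darboux} by a form of Harnad's duality \cite{Ha}.

For each component of $\D$, choose a logarithm of rank one of the local monodromy. Deligne's extension \cite{De} of the flat bundle defined by $\rho$, with these residues, is a coherent sheaf on $M$ with a meromorphic connection. On the region $|t|>\max|z_i(y)|$ the flat bundle is pulled back from the $t$-line. So a logarithmic extension at $t=\infty$ on the line over $y_0$ gives, by pull-back, an extension $\mathcal E$ to $\mathbb P^1\times\Y$.

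The Bolibrukh--Kostov theorem \cite[\S IV.2]{Sab} states that an irreducible regular singular connection on $\mathbb P^1$, with prescribed lattices at the finite singular points, has a logarithmic lattice at $\infty$ which makes the bundle trivial. Choose such a lattice over $y_0$. Then $\mathcal E$ is trivial on the general line. By Grauert's direct image theorem, a constant frame along $\{\infty\}\times\Y$ extends to a meromorphic frame which trivializes $\mathcal E$ on these lines. By Liouville's theorem, horizontal sections satisfy in this frame
\begin{equation}\label{fuchs}
d\Phi=\sum_iR_i\,\frac{du_i}{u_i}\,\Phi .
\end{equation}
Here $R_i$ has rank one and is independent of $t$, and $R_\infty=\sum R_i$ is constant. The $R_i$ are meromorphic on the finite cover of $\Y$ where the $z_i$ are single-valued, and they are permuted with the $z_i$. Flatness gives
$$\partial_jR_i=\frac{[R_j,R_i]}{u_j-u_i}\quad(j\ne i),\qquad ER_i=[R_\infty,R_i].$$

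Choose a constant row vector $\ell\ne0$ with $\ell R_\infty=\mu\ell$, and put $\ell_i=\ell R_i$. Let $I$ be the set of $i$ with $\ell_i\equiv0$. For $i\in I$ and $j\notin I$, the equation $\partial_j\ell_i=0$ gives $\ell R_jR_i=0$, and hence $R_jR_i=0$. So the images of the $R_i$, $i\in I$, span a subspace of $\ker\ell$ invariant under all $R_j$. Since $\rho$ is irreducible, $I$ is empty.

We can therefore write $R_i=p_i\ell_i$ with $\ell p_i=1$. Define
$$\Gamma_{ij}=\frac{\ell_jp_i}{u_j-u_i}.$$
The equations for the $R_i$ become
\begin{equation}\label{lp}
\begin{aligned}
\partial_j\ell_i&=\Gamma_{ij}\ell_i+\Gamma_{ji}\ell_j,&\qquad E\ell_i&=\ell_i(\mu-R_\infty),\\
\partial_jp_i&=\Gamma_{ij}(p_j-p_i),& Ep_i&=(R_\infty-\mu)p_i .
\end{aligned}
\end{equation}
Differentiating $\ell_jp_i$ with these formulas gives \eqref{darboux}. The resulting connection does not depend on the numbering of the $u_i$, so it is meromorphic on $M$. It is invariant under $E$. Hence its Christoffel symbols in the basic invariants are weighted homogeneous meromorphic functions on $\C^n$, and they are rational.

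Since $\sum_j\ell_jp_i=\mu$, formula \eqref{N} gives $(\mu-N)_{ji}=\ell_jp_i-\delta_{ji}$. Therefore $\omega_j=\ell_j\Phi/u_j$ solves \eqref{okubo} with $r=\mu$, and $\rho$ embeds in $\Mon_\mu$. Every $x_i$ acts nontrivially on this composition factor. So the graph of the pencil is strongly connected, and the SS is irreducible and belongs to $\rho$. \qed

\section{Proofs of Theorem \ref{thm2} and Theorem \ref{thm3}}\label{proofC}
\subsection{The monodromy of a Frobenius structure}\label{orth}
Take an irreducible admissible Frobenius structure and put $r=(1-D)/2$. The operator $\nabla E-(1-D/2)$ is skew for $\eta$. Hence $r-N$ has diagonal entries $-1/2$, and its spectrum is symmetric under $\lambda\mapsto-1-\lambda$.

The solution space $L$ of \eqref{okubo} carries the nondegenerate symmetric form induced by $g$. Each $x_i$ acts as the orthogonal reflection in a unit vector $\beta_i$. Let $L_0$ be the span of the $\beta_i$. The group $F$ acts trivially on $L/L_0$, and its space of invariants is $L_0^\perp$. The space $\bar L=L_0/(L_0\cap L_0^\perp)$ is nondegenerate and spanned by the $\beta_i$. So it is a sum of nontrivial irreducible representations, and it must be the unique nontrivial composition factor.

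Its matrix $(a_{ij})$ is $(2(\beta_i,\beta_j))$. After rescaling $q$ we may thus assume
\begin{equation}\label{sym}
A(q)=A_++q\,{}^tA_+,\qquad \xi_i=-q,\qquad \bar L=\bar\rho_1 .
\end{equation}
Two such structures are equivalent if and only if their representations $\bar L$ are isomorphic.

\begin{lemma}\label{small}
Let $n\ge3$. Then $\dim\bar L>1$. For $W=G(m,m,4)$, $\bar L$ is not the two-dimensional representation of $\mathfrak S_3$ given by $\tau_0=\tau_1=s_4$.
\end{lemma}
\begin{proof}
Suppose otherwise. Then there are a distinguished basis, a choice of signs and $l\ge3$ such that $\beta_1,\dots,\beta_l$ have the same image in $\bar L$, while $\beta_l,\dots,\beta_n$ give a basis of $\bar L$. In the first case $l=n$. In the second case $l=3$, and we use $(s_4,\tau_1,\tau_0,s_4^{-1}s_3s_4)$. In both cases the fixed space of $x_1\cdots x_n$ on $\bar L$ has dimension at most one. So the eigenvalue $1$ of $x_1\cdots x_n$ on $L$ has multiplicity at most $l$.

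Let $k=\dim L_0^\perp$. This is also the dimension of the space of relations $\sum c_i\beta_i=0$. Each relation is supported on $1,\dots,l$ and has $\sum c_i=0$. We claim that
\begin{equation}\label{k}
l-1\le2k\le l .
\end{equation}
The first inequality says that $\dim(L_0\cap L_0^\perp)=l-1-k$ is at most $k$. For the second, note that the invariant solutions of \eqref{okubo} are polynomials in $t$. The leading coefficient of such a solution is an eigenvector of $r-N$, with eigenvalue equal to the degree. The matrix $r-N$ has at most $l$ integer eigenvalues, and by symmetry half of them are nonnegative.

For $i<l$, some even power of the half twist along $(x_i,x_{i+1})$ lies in $\Pi$. It is realized by an isometry of $L$, because $g$ is single-valued. Square this isometry to remove signs. The result fixes $\beta_j$ for $j\ne i,i+1$. It acts on $\beta_i$ and $\beta_{i+1}$ as a nonzero power of $x_ix_{i+1}$, which adds to both the same nonzero multiple of $\beta_i-\beta_{i+1}$. So every relation satisfies
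$$(c_i+c_{i+1})(\beta_i-\beta_{i+1})=0\qquad(i<l).$$
If $\beta_i=\beta_{i+1}$ for one $i<l$, we apply this to that relation at the neighbouring indices and obtain $\beta_1=\dots=\beta_l$. Then $k=l-1$. Otherwise $c_i+c_{i+1}=0$ for all $i<l$, so $k\le1$, with $k=0$ for odd $l$. Both outcomes contradict \eqref{k}.
\end{proof}

\subsection{The table of Theorem \ref{thm2} is exhaustive}
We go through the cases of Proposition \ref{tri}.

In case (I), $\rho_1$ factors through $W$. As in \S\ref{proofA}, $\bar L$ has dimension $n$. It is a real representation in which the roots of every distinguished basis are linearly independent.

If $W$ is a Coxeter group, its diagram is a tree. The Gram matrix of the simple reflections is then determined up to signs, apart from the choice between $\cos(\pi/5)$ and $\cos(2\pi/5)$ for $H_3$ and $H_4$.

Consider next $G(m,m,3)$ acting with $\tau_0,\tau_1,s_3$ having independent real roots. The roots of the $\tau_k$ lie in a plane, at angles $k\theta$ with $\theta\notin\pi\mathbb Z$. Each has inner product $\pm1/2$ with the root of $s_3$. So $\cos(2k\theta+\phi)$ is independent of $k$ for some $\phi$. This forces the roots of $\tau_0,\tau_1$ to be orthogonal and $m$ to be even.

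For $W=G(m,m,n)$ we therefore get the Gram matrix of $D_n$. The groups $G_{33}$ and $G_{34}$ are excluded by (B2), since they have a parabolic subgroup $G(3,3,3)$. In the presentation of $G_{29}$ in \cite{BMR}, three of the four generators are the generators $\tau_0,\tau_1,s_3$ of $G(4,4,3)$, and adding $\tau_0\tau_1=\tau_1\tau_0$ gives the Coxeter group $A_4$. So $G_{29}$ has exactly one such representation. Finally, $G_{24}$ and $G_{27}$ modulo their centres are simple of orders $168$ and $360$. Neither simple group is a composition factor of a finite Coxeter group of rank three, so these groups are excluded.

In cases (II) and (III), the first two rows and the first two columns of $A(q_0)$ are proportional in some basis. By \eqref{sym} the same holds for $A(1/q_0)$. Lemma \ref{common} gives $q_0=\pm1$. Case (II) is now impossible: $q_0=-1$ would make $\bar\rho_{q_0}$ trivial, and $q_0=1$ contradicts Lemma \ref{small}. So $\bar\rho_{q_0}$ is a Burau representation of a quotient \eqref{quot}, with $\xi=-q_0$.

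If $q_0=1$, it is the standard representation of a symmetric group. The fourth row of \eqref{quot} is excluded by Lemma \ref{small}, and the fifth because $s_0$ would act trivially. The first three rows give the classes of type $A_{n-1}$ in the table.

If $q_0=-1$, we pass to $q=1$ using the fact that $a_{ij}a_{ji}$ is proportional to $q$ for $i\ne j$. The first, third and fourth rows all give the Cartan matrix of $D_n$ in the basis $(\tau_1,\tau_0,s_3,\dots,s_n)$. The fifth row gives that of $B_3$. The second row gives three more classes, of type $A_3$.

It remains to treat a reducible structure with $W\ne B_n,F_4$. It is an $\epsilon$-system, and \eqref{metric} gives $\epsilon(\eta_i+\eta_j)=0$ for all $i\ne j$. As $n\ge3$, we get $\epsilon=0$. The $\eta_i$ are then constant, and they are equal because $\Pi$ permutes them transitively.

\subsection{Every entry of the table occurs}
\begin{lemma}\label{exist}
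Let $\rho$ be a reflection representation of $B$ which is real and factors through $W$, of dimension $d=n$ or $n-1$. Then there is an admissible Frobenius structure with a rational metric and $\bar L\cong\rho$.
\end{lemma}
\begin{proof}
Let $f$ be the dimension of the fixed space of $\rho(c)$. Write $\rho=\bar\rho_1$ for a pencil. By \eqref{killing}, $\rho(c)$ is conjugate to the restriction of $C$ to $\mathrm{im}(1-C)$. So $f\le\dim\ker(1-C)=n-d$. Also $(-1)^n=\det\rho(c)=(-1)^{d-f}$. Hence $f=n-d$.

In \S\ref{proofB}, take residues of trace $1/2$. At $\infty$, take the lattice in which horizontal sections grow like $t^\mu$ with $0<\mu\le1$. Since $\rho$ is real, these exponents add up to $(d-f)/2+f=n/2$. So $\mathcal E$ has degree zero on the line over $y_0$.

Let a section of $\mathcal E$ on this line vanish at $\infty$. In a horizontal frame it is a vector-valued function $\psi$, with $\psi=O(u_i^{-1/2})$ at the punctures and $\psi=O(t^{-1-\delta})$ at $\infty$ for some $\delta>0$. Thus $\psi\,dt$ is an equivariant holomorphic form on the compact Galois cover of the line defined by $\rho$. By the Euler characteristic formula, $\rho$ occurs in the first cohomology of this cover with multiplicity $-2d+n+(d-f)=0$. So $\psi=0$. Therefore $\mathcal E$ is trivial on the line, and the construction of \S\ref{proofB} applies to this lattice.

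Let $\Sigma$ be the Gram matrix of the invariant form in the frame of \eqref{fuchs}. It is meromorphic on $M$. By the choice of exponents, it vanishes at $t=\infty$ and has simple poles along the $u_i=0$, of the form
$$\Sigma=\sum_i\frac{\kappa_i\,{}^t\ell_i\ell_i}{u_i},\qquad \kappa_i\ne0,\quad e\kappa_i=0 .$$
It satisfies $\partial_j\Sigma=-(\Sigma R_j+{}^tR_j\Sigma)/u_j$. For $j\ne i$, the residue at $u_i=0$ and \eqref{lp} give $\partial_j\kappa_i=-2\Gamma_{ij}\kappa_i$. Summing the equations over all $j$ and taking the residue in $t$ at $u_i=0$, we obtain
$$\sum_{j\ne i}(\kappa_i\Gamma_{ji}-\kappa_j\Gamma_{ij})\,\ell_j=0 .$$
By irreducibility the $\ell_j$ span a space of dimension $d$. So the skew matrix $(\kappa_i\Gamma_{ji}-\kappa_j\Gamma_{ij})$ has rank at most $n-d\le1$, and it vanishes.

Therefore $\eta_i=1/\kappa_i$ satisfies \eqref{metric}. Moreover
$$E\log\eta_i=2\sum_{j\ne i}\ell_jp_i=2\mu-1 .$$
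So $\eta$ is a Frobenius metric of charge $1-2\mu$. It is meromorphic and homogeneous, hence rational.
\end{proof}

The lemma covers every class in the table except the type $D_n$ for odd $m$ and the three additional classes of type $A_3$.

For these, map the orbit space of $G(m,m,n)$ to the space of monic polynomials of degree $n$, sending a point to the polynomial whose roots are the $m$-th powers of its coordinates. The invariant $t$ is the $(n-1)$-st elementary symmetric function of the roots, and the discriminant is the usual one. So the $u_i$ are pulled back from functions independent of $m$. Saito's metric for $D_n$ is invariant under the Coxeter group $B_n$. Hence it descends to a rational metric on the space of polynomials. Its pull-back is an admissible Frobenius metric of type $D_n$ for every $m$.

For $n=3$, the commuting arcs of this structure form exactly the class of $(\tau_1,\tau_0)$. The normalizer of $G(3,3,3)$ contains $G_{26}$ and permutes the four classes of parabolic subgroups of rank two transitively. Its elements preserve $E$, and preserve $\ast$ up to a constant factor. Translating by them gives four inequivalent Frobenius structures of type $A_3$ for $G(3,3,3)$. For $3\mid m$ we pull these back by the map raising the coordinates to the power $m/3$, which does not change \eqref{okubo}. This proves Theorem \ref{thm2}. \qed

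\subsection{Proof of Theorem \ref{thm3}}
A compatible metric is constant in the flat basic invariants, so it extends to $M$. Hence (1) implies (2).

Near a general point of the image $\{u_i=0\}$ of a mirror $H$, the constant volume form of $V$ is $u_i^{1/m_H-1}$ times a nonvanishing form. So the natural SS has
\begin{equation}\label{exp}
r-N_{ii}=r-\frac1{d_1}+\frac1{m_H}-1 .
\end{equation}
Assume (2). By \S\ref{orth}, the numbers \eqref{exp} are congruent modulo $\mathbb Z$, so $m_H$ is constant. If $m_H>2$, then $G$ is a Shephard group. If $m_H=2$, then $\Mon_{1/d_1}$ is irreducible with all $\xi_i=-1$, so it is the orthogonal representation $\bar L$. It is also the representation of $G$ on $V^*$. Hence $G$ is real, and (3) holds.

Assume (3), and choose $r$ so that \eqref{exp} equals $-1/2$ for all $i$. Near a general point of $\{u_i=0\}$, the $\bn^r$-flat forms have a basis consisting of $n-1$ holomorphic forms and one form $u_i^{-1/2}(du_i+O(u_i))$. Their wedge product is $u_i^{-1/2}$ times a nonvanishing form. Pull them back to the reflection representation $V_W$ of the Coxeter group $W$, on which $u_i^{1/2}$ is a local coordinate. They become a holomorphic coframe.

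By Hartogs' theorem, the pull-back of $\bn^r$ is holomorphic on $V_W$. Its Christoffel symbols in linear coordinates are homogeneous of degree $-1$, so they vanish. Since $\bn^r$ determines $\nabla$, the natural SS of $G$ is the natural SS of $W$. The latter underlies Saito's Frobenius structure \cite{Sa,Du}, which proves (1). \qed

\end{document}
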